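\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bG{\mathbb G}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\cZ{\mathcal Z}
\newcommand\rB{\mathrm B}
\newcommand\Vect{\mathrm{Vect}}
\newcommand\PGL{\mathrm{PGL}}
\DeclareMathOperator\homology{H}
\renewcommand\H{\homology}
\DeclareMathOperator\Out{Out}
\newcommand\define[1]{\emph{#1}}

\title{Bogomolov Multipliers Are Dual to Class-Preserving Automorphisms}
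\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kang and Kunyavski\u\i\ asked whether there is an intrinsic relationship between the class-preserving outer automorphisms of finite groups and their Bogomolov multipliers. This paper shows that electric--magnetic duality provides one, and that it accounts for every Bogomolov multiplier. Each finite group $H$ embeds, with no change of multiplier, in a group without class-preserving outer automorphisms whose dual group has a rational field of invariants and has $\rB_0(H)$ as its group of class-preserving outer automorphisms. In particular, the Drinfel'd center of a finite group does not determine the answer to Noether's problem.
\end{abstract}
\maketitle

\section{Introduction}

Two well-known invariants of a finite group $G$ measure the failure of a local-global principle. The first, due to Burnside, is the group $\Out_c(G)$ of automorphisms that preserve every conjugacy class, modulo inner automorphisms. One calls $G$ \define{$\Sha$-rigid} when $\Out_c(G)$ is trivial. The second is the \define{Bogomolov multiplier} $\rB_0(G)\subset \H^2(G,\bQ/\bZ)$, which consists of the classes that vanish on every abelian subgroup. It equals the unramified Brauer group of the field of invariants $\bC(G)$ of the regular representation \cite{Bog}. It therefore obstructs a positive answer to Noether's problem, which asks whether this field is rational \cite{Sal84}.

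Kunyavski\u\i\ observed that the two invariants tend to vanish together, and asked for a conceptual explanation \cite[Section 4]{Kun}. Kang and Kunyavski\u\i\ added further examples and asked whether some intrinsic relationship lies behind them \cite[\S3]{KK}. The question is a qualitative one. The answer given here is that the relationship holds between a group and its \emph{dual}, in a sense recalled in Section~\ref{duality}, and that every Bogomolov multiplier arises in this way:

\begin{theorem}\label{main}
Let $H$ be a finite group. There are a finite group $J$, a finite $J$-module $A$ with Pontryagin dual $\widehat A$, and an embedding of $H$ in $\widehat G=\widehat A\rtimes J$, with the following properties, where $G=A\rtimes J$.
\begin{enumerate}
\item Restriction $\rB_0(\widehat G)\to\rB_0(H)$ is an isomorphism, and $\Out_c(\widehat G)$ is trivial.
\item $\Out_c(G)\cong\rB_0(H)$, and $\rB_0(G)=0$.
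\item The field $k(G)$ is rational over every field $k$ of characteristic zero that contains enough roots of unity.
\item The Drinfel'd centers $\cZ(\Vect[G])$ and $\cZ(\Vect[\widehat G])$ are equivalent braided fusion categories.
\end{enumerate}
\end{theorem}

The proof takes up Section~\ref{proof}. Section~\ref{monomial} describes a family of dual pairs of monomial groups, and Section~\ref{rationality} shows that one member of each pair has rational invariants. Section~\ref{embedding} chooses a pair adapted to $H$, and Section~\ref{automorphisms} finds all class-preserving automorphisms of both members. Section~\ref{remarks} contains further remarks, including a connection with generic division algebras.

When $\rB_0(H)\neq0$, the two groups in Theorem~\ref{main} define the same three-dimensional gauge theory and give opposite answers to Noether's problem. This happens already for $2$-groups, with no roots of unity adjoined:

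\begin{theorem}\label{small}
There are groups $G$ and $\widehat G$ of order $2^{19}$ with braided equivalent Drinfel'd centers such that $\bQ(G)$ is rational over $\bQ$ and $\rB_0(\widehat G)\cong\bZ_2$. In particular, $\bC(\widehat G)$ is not even retract rational.
\end{theorem}

The closest earlier result is due to Davydov \cite{Dav}. Call an automorphism \define{pair-preserving} if it sends each commuting pair of elements to a simultaneously conjugate pair, and write $\Out_2(G)\subset\Out_c(G)$ for the resulting group of outer automorphisms. Davydov proved that the braided autoequivalences of $\cZ(\Vect[G])$ whose underlying functor is isomorphic to the identity form, up to isomorphism, the group
\begin{equation}\label{davydov}
\Out_2(G)\ltimes\rB_0(G).
\end{equation}
This puts the two invariants side by side in a single group. Theorem~\ref{main} shows that the division into two factors is not a property of the category. An arbitrary Bogomolov multiplier can be moved entirely into the other factor, and all obstructions to rationality can be removed in the process.

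Several ingredients of the proof are known. Locally trivial $1$-cocycles have long been used to construct class-preserving automorphisms \cite{Sah,Sze}. Their role in unramified Brauer groups goes back to the work of Barge and Saltman on multiplicative invariants \cite{Bar,Sal90}, and Proposition~\ref{bogomolov formula} is a finite version of Saltman's formula. What is new is the construction of Section~\ref{proof}. Theorem~\ref{main} also shows that $\Sha$-rigidity places no restriction on the Bogomolov multiplier of the same group; compare \cite[Question 3.2]{KK}. I recall that individual $\Sha$-rigid groups with nonzero multiplier have been found by computer, and I do not claim their existence as new.

\subsection{Notation and conventions}

We write $\bZ_N$ for $\bZ/N\bZ$, which we regard as a subgroup of $\bQ/\bZ$ when convenient, and $S_m$ for the symmetric group. A group is \define{bicyclic} if it is generated by two commuting elements, so cyclic groups count as bicyclic. A class in $\H^2(G,\bQ/\bZ)$ lies in $\rB_0(G)$ exactly when every commuting pair in $G$ lifts to a commuting pair in the corresponding central extension.

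The Pontryagin dual of a finite $J$-module $A$ is $\widehat A=\hom(A,\bQ/\bZ)$, and $\langle\,,\rangle$ is the $J$-invariant pairing between them. The product in $A\rtimes J$ is $(a,j)(a',j')=(a+ja',jj')$. We write
$$\Sha_2(J,A)\subset\Sha_1(J,A)\subset\H^1(J,A)$$
for the classes that vanish on all bicyclic subgroups and on all cyclic subgroups, respectively.

For a field $k$ we set $k(G)=k(x_g:g\in G)^G$. \define{Rational} means purely transcendental.

\section{Duality for finite groups}\label{duality}

We recall the duality in Section~\ref{dual groups}. We then show that the group $\Sha_2(J,A)$ has a meaning on each side of it: it consists of automorphisms in Section~\ref{electric}, and of Brauer classes in Section~\ref{magnetic}.

\subsection{Dual groups}\label{dual groups}

The \define{dual} of $G=A\rtimes J$ along $A$ is $\widehat G=\widehat A\rtimes J$. Passing from one to the other is known as electric--magnetic duality. It is the split, untwisted form of the operation that \cite{JF} develops for cyclic $A$ under the name of finite group T-duality. Let $\Vect[G]$ denote the fusion category of $G$-graded complex vector spaces.

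\begin{proposition}[\cite{Nai}, {\cite[Theorem 3.1]{ENO}}]\label{morita}
For every finite group $J$ and finite $J$-module $A$, the fusion categories $\Vect[A\rtimes J]$ and $\Vect[\widehat A\rtimes J]$ are Morita equivalent. Their Drinfel'd centers are therefore braided equivalent. \qed
\end{proposition}

\subsection{Automorphisms}\label{electric}

The automorphisms of $A\rtimes J$ that induce the identity on $A$ and on $J$ are the maps
$$\varphi_c(a,j)=(a+c(j),j),$$
where $c:J\to A$ is a $1$-cocycle. They satisfy $\varphi_c\varphi_{c'}=\varphi_{c+c'}$.

\begin{lemma}\label{cocycle automorphisms}
The automorphism $\varphi_c$ is class-preserving if and only if $[c]\in\Sha_1(J,A)$. It is pair-preserving if $[c]\in\Sha_2(J,A)$. If $J$ has trivial center, then $\varphi_c$ is inner if and only if $[c]=0$.
\end{lemma}

\begin{proof}
If $c(j)=b-jb$ for all $j$ in a subgroup $L\subset J$, then $\varphi_c$ agrees on $A\rtimes L$ with conjugation by $b$. This proves the three ``if'' statements.

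Conversely, suppose that $(b,h)$ conjugates $(0,j)$ to $(c(j),j)$. Then $h$ commutes with $j$, and $c(j)=b-jb$. So $c$ is a coboundary on $\langle j\rangle$. If one element $(b,h)$ works for all $j$, then $c$ is a coboundary on $J$.
\end{proof}

\subsection{Brauer classes}\label{magnetic}

\begin{proposition}\label{bogomolov formula}
$\rB_0(\widehat A\rtimes J)\cong\rB_0(J)\oplus\Sha_2(J,A)$.
\end{proposition}

\begin{proof}
Since $J$ is a retract of $\widehat G=\widehat A\rtimes J$, it suffices to identify the classes in $\rB_0(\widehat G)$ that vanish on $J$. They also vanish on the abelian subgroup $\widehat A$.

A central extension of $\widehat G$ by $\bQ/\bZ$ that splits over both $\widehat A$ and $J$ has the form $E\rtimes J$, where
$$0\to\bQ/\bZ\to E\to\widehat A\to0$$
is an extension of $J$-modules. Such extensions are classified by $[c]\in\H^1(J,A)$: one has $E=\bQ/\bZ\oplus\widehat A$ with $j(t,x)=(t+\langle c(j),jx\rangle,jx)$. The central extension splits if and only if $E$ does. Thus the classes that vanish on both $\widehat A$ and $J$ form a copy of $\H^1(J,A)$.

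A commuting pair in $\widehat G$ is a homomorphism $\bZ^2\to\widehat G$. It consists of a homomorphism $\rho:\bZ^2\to J$ and a $1$-cocycle $u:\bZ^2\to\widehat A$. The pair lifts to a commuting pair in $E\rtimes J$ exactly when $u$ lifts to a cocycle with values in $E$, that is, when
$$\langle\rho^*[c]\cup[u]\rangle=0\in\H^2(\bZ^2,\bQ/\bZ)\cong\bQ/\bZ.$$
By Poincar\'e duality for the $2$-torus, this pairing between $\H^1(\bZ^2,A)$ and $\H^1(\bZ^2,\widehat A)$ is perfect. So all commuting pairs lift if and only if $\rho^*[c]=0$ for every $\rho$. Inflation is injective on $\H^1$, so this says that $[c]$ vanishes on every bicyclic subgroup of $J$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We use three standard facts about a field $k$ of characteristic zero; see \cite{CTS}.
\begin{enumerate}
\item (No-name lemma.) If $V$ is a faithful representation of a finite group $G$ and $W$ is any representation, then $k(V\oplus W)^G$ is rational over $k(V)^G$.
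\item (Fischer's theorem.) If $G$ is abelian of exponent $e$ and $k$ contains the $e$th roots of unity, then $k(V)^G$ is rational for every representation $V$.
\item If $\bC(G)$ is rational, or merely retract rational, then $\rB_0(G)=0$.
\end{enumerate}

\subsection{Monomial groups}\label{monomial}

Fix integers $N,m\geq2$ and a finite group $S$ acting faithfully on a finite set $\Omega_0$. Put
$$J=S\times S_m,\qquad \Omega=\Omega_0\sqcup\{1,\dots,m\},$$
where each factor of $J$ acts on its own part of $\Omega$ and fixes the other part. Fix also a $J$-invariant \define{weight} function $\nu:\Omega\to\bZ$ that equals $1$ on $\{1,\dots,m\}$. We assume that at least three points have weight one.

Let $P=\bZ_N^\Omega$ be the permutation module, with basis $e_\omega$, and regard $\nu$ as an element of $P$. Define
$$A=\Bigl\{a\in P:\sum_\omega\nu_\omega a_\omega=0\Bigr\},\qquad \widehat A=P/\langle\nu\rangle.$$
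The dot product on $P$ makes these two modules Pontryagin dual. We set $G=A\rtimes J$ and $\widehat G=\widehat A\rtimes J$.

We will use Shapiro's lemma in the following form. For $L\subset J$, a class in $\H^i(L,P)$ is zero if and only if, for every $\omega$, its $\omega$-coordinate is zero in $\H^i(L_\omega,\bZ_N)$, where $L_\omega$ is the stabilizer of $\omega$.

\begin{lemma}\label{sha A}
Suppose that every bicyclic subgroup of $J$ fixes a point of weight one. Let $d$ be the greatest common divisor of $N$ and the numbers $\nu_\omega\cdot|J\omega|$ for $\omega\in\Omega$. Then
$$\Sha_1(J,A)=\Sha_2(J,A)\cong\bZ_d.$$
\end{lemma}

\begin{proof}
For each subgroup $L\subset J$, the sequence $0\to A\to P\to\bZ_N\to0$ gives an exact sequence
$$P^L\to\bZ_N\overset\delta\to\H^1(L,A)\to\H^1(L,P).$$
For $L=J$ the image of $\delta$ is cyclic of order $d$. If $L$ fixes a point of weight one, then the first map is onto and $\delta=0$. So the image of $\delta$ for $J$ lies in $\Sha_2(J,A)$.

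Conversely, take a class in $\Sha_1(J,A)$. The $\omega$-coordinate of its image in $\H^1(J,P)$ is a homomorphism $J_\omega\to\bZ_N$ that vanishes on every cyclic subgroup, and so is zero. Hence the class lies in the image of $\delta$.
\end{proof}

\subsection{Rationality}\label{rationality}

The factor $S_m$ is included for the sake of the next lemma. The invariants of $A$ satisfy a single equation, and $S_m$ supplies a variable in which that equation is linear.

\begin{lemma}\label{rational}
Let $k$ be a field of characteristic zero containing a primitive $N$th root of unity $\zeta$. If the field $k(y_\omega:\omega\in\Omega_0)^S$ of permutation invariants is rational over $k$, then so is $k(G)$.
\end{lemma}

\begin{proof}
Let $V$ be the faithful representation of $G$ with basis $x_\omega$, $\omega\in\Omega$, on which $J$ acts by permutations and $a\in A$ acts by $x_\omega\mapsto\zeta^{a_\omega}x_\omega$. A Laurent monomial in the $x_\omega$ is $A$-invariant exactly when its exponent vector is a multiple of $\nu$ modulo $N$. So $k(x_\omega)^A$ is generated by
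$$y_\omega=x_\omega^N\quad(\omega\in\Omega),\qquad w=\prod_{\omega\in\Omega}x_\omega^{\nu_\omega}.$$
The group $J$ permutes the $y_\omega$ and fixes $w$.

Let $\sigma_1,\dots,\sigma_m$ be the elementary symmetric functions of $y_1,\dots,y_m$. Then
$$\sigma_m=w^N\prod_{\omega\in\Omega_0}y_\omega^{-\nu_\omega}.$$
Hence $\sigma_m$ lies in the field
$$F=k(y_\omega:\omega\in\Omega_0)(\sigma_1,\dots,\sigma_{m-1},w),$$
and $k(x_\omega)^A$ is the splitting field over $F$ of a polynomial of degree $m$. The group $S_m$ acts faithfully on this splitting field and fixes $F$, so $F$ is its field of invariants. The $|\Omega|$ listed generators of $F$ are algebraically independent, since $k(x_\omega)$ is algebraic over $F$. Therefore
$$k(x_\omega)^G=F^S=k(y_\omega:\omega\in\Omega_0)^S(\sigma_1,\dots,\sigma_{m-1},w)$$
is rational.

The group $A$ acts on $x_\omega$ by the character $e_\omega\in\widehat A$. These characters are distinct and nontrivial, because three points have weight one. So the orbits of $J$ on $\Omega$ decompose $V$ into pairwise non-isomorphic, nontrivial, absolutely irreducible representations. Thus $V$ is a summand of the regular representation, and the no-name lemma applies.
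\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Take $N=m=2$ and $S=\bF_2^3$, and give every point weight one. Let $\Omega_0$ be the disjoint union of the sets $S/L$, as $L$ runs over the seven subgroups of index $2$. Then $|\Omega|=16$, and both $G$ and $\widehat G$ have order $2^{15}\cdot2^4$.

Fischer's theorem and Lemma~\ref{rational} show that $\bQ(G)$ is rational. A bicyclic subgroup of $J$ projects into one of the subgroups $L$, and so fixes a point. Hence $\Sha_2(J,A)\cong\bZ_2$ by Lemma~\ref{sha A}, and $\rB_0(\widehat G)\cong\bZ_2$ by Proposition~\ref{bogomolov formula}. The centers are equivalent by Proposition~\ref{morita}.
\end{proof}

\subsection{Embedding a given class}\label{embedding}

Let $H$ be a finite group and let $\alpha\in\rB_0(H)$ have order $n\geq1$. Cohomology of finite groups commutes with filtered colimits of coefficients. So for every sufficiently divisible multiple $N$ of $n$, the class $\alpha$ comes from a class $\alpha'\in\H^2(H,\bZ_N)$ such that
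\begin{equation}\label{lift}
n\alpha'=0,\qquad \alpha'|_B=0\quad\text{for every bicyclic }B\subset H.
\end{equation}
Fix such an $N\geq2$ and such an $\alpha'$.

Put $m=3|H|$ and $S=S_m$. To tell the two factors of $J$ apart we write $J=S\times S'$. Let
$$\Omega_0=R_1\sqcup R_2\sqcup\{*\}\sqcup\coprod_B S/B,$$
where $R_1$ and $R_2$ are free orbits of $S$, the point $*$ is fixed, and $B$ runs over all bicyclic subgroups of $S$. Give $*$ weight $n$ and every other point weight one. Choose a free action of $H$ on $m$ letters, and use it to embed $H$ diagonally in $J$. We keep these choices through Section~\ref{automorphisms}.

\begin{lemma}\label{orders}
We have $\Sha_1(J,A)=\Sha_2(J,A)\cong\bZ_n$ and $\rB_0(\widehat G)\cong\bZ_n$. If $k$ has characteristic zero and contains the $N$th roots of unity, then $k(G)$ is rational.
\end{lemma}

\begin{proof}
A bicyclic subgroup of $J$ projects onto a bicyclic subgroup $B\subset S$, and fixes a point of $S/B$. So Lemma~\ref{sha A} applies.

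If $\omega\neq*$, then the stabilizer $H_\omega$ is trivial or lies in a conjugate of some $B$. It is therefore bicyclic, and $\alpha|_{H_\omega}=0$. Applying the transfer gives $[H:H_\omega]\,\alpha=0$. So $n$ divides the size of every $H$-orbit other than $\{*\}$, and hence of every such $J$-orbit. Since $*$ has weight $n$, the integer $d$ of Lemma~\ref{sha A} equals $n$.

The field $\bC(J)$ is rational, by the theorem on symmetric functions and the no-name lemma. So $\rB_0(J)=0$, and $\rB_0(\widehat G)\cong\bZ_n$ by Proposition~\ref{bogomolov formula}.

Finally, the permutation representation of $S$ on $\Omega_0$ contains the regular representation, and so contains the natural representation of degree $m$. Its field of invariants is rational by the no-name lemma, and Lemma~\ref{rational} applies.
\end{proof}

\begin{lemma}\label{restriction}
There is an embedding $H\to\widehat G$ for which restriction maps $\rB_0(\widehat G)$ isomorphically onto $\langle\alpha\rangle$.
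\end{lemma}

\begin{proof}
Let $\beta'\in\H^2(\widehat G,\bZ_N)$ classify the central extension
$$0\to\bZ_N\overset\nu\to P\rtimes J\to\widehat G\to1,$$
and let $\beta$ be its image in $\H^2(\widehat G,\bQ/\bZ)$. We claim that $\beta\in\rB_0(\widehat G)$. Lift a commuting pair in $\widehat G$ to $P\rtimes J$, and write the commutator of the lifts as $t\nu$. The image of the pair in $J$ fixes a point $\omega$ of weight one. The map $(v,j)\mapsto v_\omega$ is a homomorphism $P\rtimes J_\omega\to\bZ_N$, so it kills the commutator. Hence $t=0$, which proves the claim.

Now consider the exact sequence
$$\H^1(H,\widehat A)\overset\delta\to\H^2(H,\bZ_N)\overset\nu\to\H^2(H,P).$$
The $\omega$-coordinate of the image of $\alpha'$ is $\nu_\omega\,\alpha'|_{H_\omega}$. It vanishes by the first condition in \eqref{lift} when $\omega=*$, and by the second condition otherwise. So $\alpha'=\delta[u]$ for a cocycle $u:H\to\widehat A$.

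Embed $H$ in $\widehat G$ by $h\mapsto(u(h),h)$. If $\tilde u:H\to P$ lifts $u$, then the pullback of $\beta'$ is represented by the cocycle
$$(h,h')\mapsto\tilde u(h)+h\tilde u(h')-\tilde u(hh')\in\langle\nu\rangle,$$
which also represents $\delta[u]$. Thus $\beta|_H=\alpha$. The group $\rB_0(\widehat G)$ has order $n$ by Lemma~\ref{orders}, so it is generated by $\beta$ and maps isomorphically onto $\langle\alpha\rangle$.
\end{proof}

\subsection{Class-preserving automorphisms}\label{automorphisms}

We first use the free orbits $R_1$ and $R_2$ to show that Lemma~\ref{cocycle automorphisms} accounts for all class-preserving automorphisms of both groups.

\begin{lemma}\label{all automorphisms}
For $M=A$ and for $M=\widehat A$, we have $\Out_c(M\rtimes J)\cong\Sha_1(J,M)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a class-preserving automorphism of $M\rtimes J$. It preserves every normal subgroup, so it induces class-preserving automorphisms of $S$ and $S'$. These send transpositions to transpositions and are therefore inner. After composing with an inner automorphism, we may assume that $\varphi$ induces the identity on $J$. Then $\varphi|_M$ commutes with $J$, and $\varphi(v)\in Jv$ for every $v\in M$. By Lemma~\ref{cocycle automorphisms}, it suffices to prove that $\varphi|_M$ is the identity.

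In each equation below, there is a point of weight one at which all the vectors involved vanish. So an equation that holds in $\widehat A$ holds in $P$, and we may treat the two cases together. Note that if $v$ is supported on a union of orbits, then so is $\varphi(v)$.

For $x\in R_1$ and $y\in R_2$ there is a unique $s=s(x,y)\in S$ with
$$\varphi(e_x-e_y)=e_{sx}-e_{sy}.$$
The vector $\varphi(e_y-e_{y'})$ is supported on $R_2$, so $s(x,y)=s(x,y')$. Likewise $s(x,y)$ does not depend on $x$. The constant $s$ is central in $S$, since $\varphi$ commutes with $S$. Hence $s=1$, and $\varphi$ fixes every $e_x-e_y$.

Next let $\omega\notin R_1\cup R_2$, and consider
$$v_x=e_\omega-\nu_\omega e_x,\qquad v_y=e_\omega-\nu_\omega e_y.$$
Write $\varphi(v_x)=e_{j\omega}-\nu_\omega e_{jx}$ with $j\in J$. The difference $v_x-v_y$ is fixed, and $\varphi(v_y)$ vanishes on $R_1$. So $\nu_\omega e_{jx}=\nu_\omega e_x$. We claim that $j\omega=\omega$ as well.
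\begin{itemize}
\item If $\omega=*$, this is clear.
\item If $\omega$ lies in some $S/B$, then $\nu_\omega=1$ and $jx=x$. So $j\in S'$, which fixes $\omega$.
\item If $\omega\in\{1,\dots,m\}$, then $S'_\omega$ fixes $v_x$, and so fixes $\varphi(v_x)$ and $j\omega$. Since $m\geq3$, the only point of $\{1,\dots,m\}$ fixed by $S'_\omega$ is $\omega$.
\end{itemize}
Thus $\varphi$ fixes every $v_x$.

The vectors $v_x$ and $e_x-e_y$ generate $A$. They generate $\widehat A$ together with one further vector $e_x$. In that case $\varphi(e_x)$ is supported on $R_1$, $\varphi(e_y)$ is supported on $R_2$, and their difference is $e_x-e_y$. So $e_x$ is fixed too.
\end{proof}

\begin{lemma}\label{sha dual}
$\Sha_1(J,\widehat A)=0$.
\end{lemma}

\begin{proof}
Let $\xi\in\Sha_1(J,\widehat A)$. The class $\delta\xi\in\H^2(J,\bZ_N)$ dies in $\H^2(J,P)$, so it vanishes on the stabilizer of every point of weight one. In particular it vanishes on $S$, which fixes $\{1,\dots,m\}$. It also vanishes on each subgroup $\langle s\rangle\times S'$ with $s\in S$, since this subgroup fixes a point of $S/\langle s\rangle$. So the corresponding central extension of $J$ splits over $S$ and over $S'$, and lifts of elements of $S$ commute with lifts of elements of $S'$. Hence $\delta\xi=0$, and $\xi$ is represented by a cocycle $u:J\to P$.

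Since $\xi$ vanishes on cyclic subgroups, for each $j\in J$ we can write
$$u(j)=\lambda(j)\,\nu+(j-1)v_j,\qquad \lambda(j)\in\bZ_N,\quad v_j\in P.$$
Taking coordinates gives
\begin{equation}\label{coordinates}
u(j)_\omega=\lambda(j)\,\nu_\omega\qquad\text{whenever }j\omega=\omega.
\end{equation}
The left side is a homomorphism on $J_\omega$. So $\lambda$ is a homomorphism on the stabilizer of every point of weight one, and in particular on $S$ and on every $\langle s\rangle\times S'$. It follows that $\lambda(s,s')=\lambda(s)+\lambda(s')$ and that $\lambda$ is a homomorphism on $J$.

Now $u-\lambda\nu$ is another cocycle representing $\xi$. It is a coboundary, by \eqref{coordinates} and Shapiro's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\rB_0(H)=\langle\alpha_1\rangle\oplus\dots\oplus\langle\alpha_r\rangle$, taking $r=1$ and $\alpha_1=0$ if the multiplier is trivial. Section~\ref{embedding} associates to each $\alpha_i$ a dual pair $G_i=A_i\rtimes J_i$ and $\widehat G_i=\widehat A_i\rtimes J_i$, together with an embedding $H\to\widehat G_i$. By Lemmas~\ref{orders}, \ref{restriction}, \ref{all automorphisms} and~\ref{sha dual},
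$$\begin{array}{c||c|c}
 & \Out_c & \rB_0\\ \hline
G_i & \langle\alpha_i\rangle & 0\\
\widehat G_i & 1 & \langle\alpha_i\rangle
\end{array}$$
where the last identification is given by restriction to $H$.

Put $J=\prod J_i$ and $A=\bigoplus A_i$. Then $G=\prod G_i$ and $\widehat G=\prod\widehat G_i$, and we embed $H$ in $\widehat G$ diagonally. A class-preserving automorphism of a direct product preserves the factors, so $\Out_c$ commutes with finite products. So does $\rB_0$: if a class in the multiplier of a product vanishes on each factor, then splittings over the factors commute with one another and combine to a splitting over the product. This proves (1) and (2).

For (3), let $V_i$ be the representation of $G_i$ used in Lemma~\ref{rational}, and let $k$ contain the roots of unity required there for every $i$. The $G$-invariants of $k(\bigoplus V_i)$ form the free composite of the rational fields $k(V_i)^{G_i}$. The representation $\bigoplus V_i$ is faithful and multiplicity-free, so $k(G)$ is rational by the no-name lemma. Statement (4) is Proposition~\ref{morita}.
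\end{proof}

\subsection{Further remarks}\label{remarks}

In Theorem~\ref{main} we have $\Sha_1(J_i,A_i)=\Sha_2(J_i,A_i)$, so every class-preserving automorphism of $G$ is pair-preserving. Davydov's group \eqref{davydov} is therefore $\Out_c(G)$ when computed from $G$, and $\rB_0(\widehat G)$ when computed from $\widehat G$. Every braided equivalence between the two centers thus induces an isomorphism $\Out_c(G)\cong\rB_0(\widehat G)$. This is the sense in which the relationship is intrinsic.

The simplest member of the family in Section~\ref{monomial} already pairs an easy rationality problem with a famous one.

\begin{example}
Take $S$ trivial, $\Omega_0$ empty, and $N=m\geq3$. Then $G$ is the complex reflection group $G(m,m,m)$. Its dual is $\widehat G=T[m]\rtimes S_m$, where $T$ is the diagonal torus of $\PGL_m(\bC)$. For a generically free representation $W$ of $\PGL_m$, consider the rational maps
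$$W/\widehat G\dashrightarrow W/(T\rtimes S_m)\dashrightarrow W/\PGL_m.$$
The generic fiber of the second map is the variety of maximal tori in a form of $\PGL_m$, which is rational. Over the function field $K$ of the middle term, $T$ twists to the rational torus $T'=R_{E/K}\bG_m/\bG_m$, where $E/K$ has degree $m$. The generic fiber of the first map is a torsor under $T'/T'[m]\cong T'$, and its class is $m$ times a class in $\H^1(K,T')=\mathrm{Br}(E/K)$. That group is killed by $m$, so this fiber is rational too.

Hence $\bC(\widehat G)$ is stably isomorphic to $\bC(W)^{\PGL_m}$, and so to the center of the generic division algebra of degree $m$ \cite{Pro}. The stable rationality problem for that center is dual to the one for a reflection group.
\end{example}

Two questions are not settled here. First, Theorem~\ref{main} converts every Bogomolov class into a class-preserving automorphism, but it does not convert every class-preserving automorphism into a Bogomolov class. By \eqref{davydov}, an equivalence of centers could do that only for pair-preserving automorphisms. Second, our groups have equivalent Drinfel'd centers, which is weaker than having equivalent tensor categories of representations. I do not know whether the tensor category $\mathrm{Rep}(G)$ determines $\rB_0(G)$ or the stable rationality of $\bC(G)$.

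\end{document}
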